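\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Second-order quantum stress tensor and the inner horizon
of black holes in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A free scalar field is quantized on the rotating three-dimensional black
hole corrected by the field's own back reaction. The stress tensor
acquires a term $C/V^2$ at the inner horizon $V=0$, and $C$ is obtained
analytically at leading order in Newton's constant. For the conformal
field with the Dirichlet condition, $C$ is shown to be positive in an
explicit range of masses and spins. For the other masses and couplings
with $\Delta>1$, it is shown to be generically nonzero for large black
holes.
\end{abstract}

\section{INTRODUCTION}
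The black hole of Ba\~nados, Teitelboim and Zanelli (BTZ) \cite{BTZ} is a
quotient of anti-de Sitter space, so its vacuum polarization can be found
by the method of images. Shiraishi and Maki \cite{SM} obtained in this way
the stress tensor of a conformal scalar field on the nonrotating hole, and
its first-order back reaction for large mass. Related results were given
in Refs.~\cite{Steif,LO,MZ}. The first-order back reaction was later
studied for rotating holes \cite{CFMZ} and for scalars of general mass
\cite{Max}.

Rotation raises a question which the first order does not settle. Let
$r_\pm$ be the horizon radii and $\Delta$ the conformal weight of the
field. Dias, Reall and Santos \cite{DRS} showed that the stress tensor of
a massive scalar is finite at the inner horizon if
\begin{equation}
\beta\equiv\frac{\Delta\,r_-}{r_+-r_-}>1\,.
\label{beta}
\end{equation}
The divergence $\langle T_{VV}\rangle\simeq C/V^2$ in a Kruskal coordinate
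$V$, which supports strong cosmic censorship for other black holes
\cite{HWZ}, is thus absent. Emparan and Toma\v{s}evi\'c \cite{ET} proposed
that it reappears when the field is quantized again on the corrected
geometry. Kolanowski and Toma\v{s}evi\'c \cite{KT} found such a divergence
for an additional probe field on the holographic quantum BTZ metric
\cite{EFW}, analytically in a two-dimensional reduction and numerically in
three dimensions. To our knowledge, the second iteration has not been
carried out for a field which itself produces the correction, and no
analytic value of $C$ is known in three dimensions.

We carry out this iteration in the Hartle--Hawking state. The main result
is Eq.~(\ref{main}), which gives $C$ for every $\Delta>1$, every curvature
coupling and every nonextremal hole obeying (\ref{beta}). For the
conformal field with the Dirichlet condition we prove that $C>0$ whenever
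$r_->2r_+/5$ and $r_-$ is at least the anti-de Sitter radius. For the
other fields we prove that $C\ne0$ for large holes, except possibly at a
discrete set of values of $r_+-r_-$. These are statements about
perturbation theory for the semiclassical Einstein equation.

Sections 2--4 are preparatory: they put the propagator, the stress tensor
and the first-order metric in the form that we need. The propagator in the
corrected geometry is constructed in Sec.~5. The coefficient $C$ is
derived in Sec.~6 and evaluated in Sec.~7. Section 8 contains a
discussion.

\section{PROPAGATOR FOR MASSIVE SCALAR FIELDS}
We set $\hbar$ and the anti-de Sitter radius to one and write
$\kappa=8\pi G_N$. With
\[
z=\frac{r^2-r_-^2}{r_+^2-r_-^2}\,,\qquad T=r_+t+r_-\theta\,,\qquad
X=r_+\theta+r_-t\,,
\]
the BTZ metric for $0<r_-<r_+$ is
\begin{equation}
ds^2=(1-z)\,dT^2+\frac{dz^2}{4z(z-1)}+z\,dX^2\,.
\label{btz}
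\end{equation}
The outer and inner horizons lie at $z=1$ and $z=0$. The point $(X,T)$ is
identified with $(X+a_n,T+b_n)$, where $a_n=2\pi nr_+$ and
$b_n=2\pi nr_-$.

The field obeys $(\Box-M^2)\varphi=0$, with
$M^2=m_0^2+\xi R=\Delta(\Delta-2)$, and falls off as $z^{-\Delta/2}$. Its
Hartle--Hawking propagator is the sum over images of \cite{IS,DRS}
\begin{align}
G(Z)&=\frac{e^{-\nu\sigma}}{4\pi\sinh\sigma}
=\frac1{4\pi}\int_0^\infty dp\,I_\nu(p)\,e^{-pZ}\,,\qquad \nu=\Delta-1\,,
\label{G}\\
Z=\cosh\sigma&=\sqrt{zz'}\cosh(X-X')-\sqrt{(z-1)(z'-1)}\cosh(T-T')\,.
\label{Z}
\end{align}
The integral converges for $\re Z>1$. The function $G$ is analytic off the
half line $Z\le1$, and $(Z^2-1)G''+3ZG'=M^2G$. It behaves as
$(Z-1)^{-1/2}$ near $Z=1$ and as $(2Z)^{-\Delta}/2\pi$ at infinity. Hence
\begin{equation}
|G^{(l)}(Z)|\lesssim|Z-1|^{-\varrho-l}\qquad
\text{for any }\tfrac12\le\varrho\le\Delta\,,
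\label{Gbound}
\end{equation}
when $Z-1$ lies in a sector. Here and below, a sector is a region
$|\arg|\le\text{const}<\pi$, and $\lesssim$ is an inequality up to a
constant factor.

The conformal field with the Dirichlet condition has $\xi=1/8$,
$\Delta=3/2$ and
\begin{equation}
G=\frac{(Z-1)^{-1/2}-(Z+1)^{-1/2}}{4\sqrt2\,\pi}\,.
\label{Gconf}
\end{equation}
The propagators of Ref.~\cite{SM} are linear combinations of this and the
one with $\Delta=1/2$.

\section{QUANTUM STRESS TENSOR ON THE CLASSICAL BACKGROUND}
The bilinear form of the stress tensor on (\ref{btz}) is
\begin{equation}
t_{\mu\nu}[\varphi_1,\varphi_2]=\nabla_{(\mu}\varphi_1\nabla_{\nu)}\varphi_2
-\tfrac12g_{\mu\nu}(\nabla\varphi_1\cdot\nabla\varphi_2+M^2\varphi_1\varphi_2)
+\xi\,\mathcal O_{\mu\nu}(\varphi_1\varphi_2)\,,
\label{t}
\end{equation}
where $\mathcal O_{\mu\nu}=g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu-2g_{\mu\nu}$.
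Let $\Theta_{\mu\nu}(z;a,b)$ be the result of applying $t_{\mu\nu}$ to the
two arguments of $G$ at $z'=z$, $X-X'=a$, $T-T'=b$. It is conserved for
all $a$ and $b$, including complex values.

We put $A=\cosh a$, $B=\cosh b$ and
\begin{gather}
\alpha=\frac1{|A-B|}\,,\qquad c=\frac B{A-B}\,,\qquad
q=\alpha^2(AB-1)=c(1+c)-\alpha^2\,,\nonumber\\
j=\alpha^2\sinh a\sinh b\,,\qquad f(z)=G\big(B+(A-B)z\big)\,.
\label{defs}
\end{gather}
The wave equation becomes $M^2f=[(z+c)^2-\alpha^2]f''+3(z+c)f'$. From
(\ref{Z}), the tensor $K_{\mu\nu}=\partial_\mu\partial_{\nu'}G$ has the
components
\begin{align*}
K^z_z&=z(z-1)f''+(z-1-c)f'\,,& K^T_T&=(z-1)(q-c)f''-cf'\,,\\
K^X_X&=-z(q+1+c)f''-(1+c)f'\,,& K_{TX}&=jz(z-1)f''\,,
\end{align*}
and the others drop out on symmetrization. We find
$\Theta_{\mu\nu}=\bar\Theta_{\mu\nu}+\xi\mathcal O_{\mu\nu}f$, with
\begin{align}
\bar\Theta^z_z&=-(z+c)f'\,,&
\bar\Theta^z_z-\bar\Theta^T_T&=(z-1)[(z+c-q)f']'\,,\nonumber\\
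\bar\Theta_{TX}&=jz(z-1)f''\,,&
\bar\Theta^z_z-\bar\Theta^X_X&=z[(z+c+q)f']'\,.
\label{Theta}
\end{align}
The trace is $\bar\Theta^\mu_\mu=-\frac14\Box f-M^2f$, where
$\Box f=4[z(z-1)f']'$.

The term $n=0$ of the image sum is proportional to $g_{\mu\nu}$ and is
absorbed in the cosmological constant. Thus
\begin{equation}
\langle T_{\mu\nu}\rangle=\sum_{n\ne0}\Theta_{\mu\nu}(z;a_n,b_n)\,.
\label{T1}
\end{equation}
A subscript $n$ will denote the quantities (\ref{defs}) at $(a_n,b_n)$.

\section{BACK REACTION AT FIRST ORDER}
We solve $G_{\mu\nu}-g_{\mu\nu}=\kappa\langle T_{\mu\nu}\rangle$ to first
order in $\kappa$ (compare Refs.~\cite{CFMZ,Max}). Consider first the
source $\bar T_{\mu\nu}=\sum_{n\ne0}\bar\Theta_{\mu\nu}$, and take
\begin{equation}
ds^2=\gamma_{AB}\,dx^Adx^B-\frac{e^{2\psi}dz^2}{4\det\gamma}\,,\qquad
\gamma=\begin{pmatrix}1-z+\mu&\Omega\\ \Omega&z\end{pmatrix},
\label{ansatz}
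\end{equation}
with $x^A=(T,X)$. For this metric
$G^z_z=-e^{-2\psi}\det\gamma'$ and
$R^A{}_B=2e^{-\psi}[e^{-\psi}\det\gamma\,(\gamma^{-1}\gamma')^A{}_B]'$.
The linearized equations are
\[
\mu'+2\psi=-\kappa\bar T^z_z\,,\quad
2(z-1)\psi'=\kappa(\bar T^z_z-\bar T^T_T)\,,\quad
2z(1-z)\Omega''=\kappa\bar T_{TX}\,,
\]
and the remaining one follows from conservation. By (\ref{Theta}) they are
solved by
\begin{equation}
\mu=\kappa\sum_{n\ne0}q_nf_n\,,\quad
\psi=\frac\kappa2\sum_{n\ne0}(z+c_n-q_n)f_n'\,,\quad
\Omega=-\frac\kappa2\sum_{n\ne0}j_nf_n\,.
\label{metric}
\end{equation}
Constants of integration would only redefine $r_\pm$ and the coordinates.

A perturbation $2\Phi g_{\mu\nu}$ changes $G_{\mu\nu}-g_{\mu\nu}$ by
$\mathcal O_{\mu\nu}\Phi$. The coupling $\xi$ is therefore included by a
Weyl rescaling, as noted in Ref.~\cite{Max}. If $\bar h_{\mu\nu}$ is the
perturbation (\ref{metric}), the full one is
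\begin{equation}
h_{\mu\nu}=\bar h_{\mu\nu}+2\kappa\xi\,g_{\mu\nu}\sum_{n\ne0}f_n\,.
\label{h}
\end{equation}

From now on we assume $\Delta>1$ and $\beta>1$, and write $y$ for a
complex value of $z$. The function $f_n(y)$ has its cut at $y\le-d_n$,
where $d_n=(B_n-1)\alpha_n$. In a sector, (\ref{Gbound}) gives
$|f_n^{(l)}|\lesssim\alpha_n^\Delta(|y|+d_n)^{-\Delta-l}$. We also have
$c_n,q_n,|j_n|\lesssim d_n$, and the series
$\sum_n\alpha_n^\Delta d_n^{-\Delta-1}$ converges precisely when
$\beta>1$. Hence $\mu'$, $\psi'$, $\Omega''$ and $\sum f_n'$ are bounded
in the sector.

A linear change of $(T,X)$ and a rescaling of $z$, both of order $\kappa$,
contain five parameters. We use them to make $h^T_T$, $h^X_X$, $h^z_z$,
$h_{TX}$ and $h_{TX}'$ vanish at $z=0$. This adds to $h$ rational
functions with poles at most at $y=0$ and $1$. In these \emph{adapted
coordinates} the orthonormal components obey
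\begin{equation}
|h_{\rm diagonal}|\lesssim\min(|y|,1)\,,\qquad
|h_{\text{off-diagonal}}|\lesssim\min(|y|^{3/2},1)\,,
\label{hbound}
\end{equation}
in a sector with a neighborhood of $y=1$ removed. The same holds for each
term $n$ separately, with constants that are summable over $n$.

\section{PROPAGATOR IN THE CORRECTED GEOMETRY}
The corrected metric is independent of $T$ and $X$. We may therefore work
on the covering space and sum over images at the end.

Let $e^{i(kX-\omega T)}Q(z)$ be the mode with the prescribed falloff, with
$Q$ real outside the hole. Choose $T$ and $X$ for the moment so that
$\partial_T$ generates the outer horizon $z=z_+$ with unit surface
gravity, and $g_{XX}=1$ there. Near the horizon
$Q\simeq\mathcal A(z-z_+)^{i\omega/2}+\text{c.c.}$ and
$\sqrt{-g}\,g^{zz}\simeq2(z-z_+)$. The Fourier transform in $T$ and $X$ of
the thermal Wightman function is
\[
\frac{Q(z)Q(z')}{2\omega|\mathcal A|^2(1-e^{-2\pi\omega})}\,.
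\]

To enter the hole we carry $z$ above $z_+$ and $z'$ below it, at fixed
advanced times. This is the continuation allowed by positive Kruskal
frequency. It shifts $T-T'$ by $-i\pi$ and so supplies a factor
$e^{-\pi\omega}$. Let $Q_\pm$ be the continuations of $Q$ through the
upper and lower half planes. From their form near $z_+$,
\[
\mathcal W\equiv\sqrt{-g}\,g^{zz}(Q_+Q_-'-Q_-Q_+')
=4i\omega|\mathcal A|^2\sinh\pi\omega\,.
\]
The Fourier transform of the interior Wightman function is therefore
\begin{equation}
i\,Q_+(z)Q_-(z')/\mathcal W\,.
\label{green}
\end{equation}
This is the Green function of the radial equation on a contour which comes
from infinity in the lower half plane, crosses the real axis between the
horizons, and goes to infinity in the upper half plane. That description
does not depend on the choice of $T$ and $X$, and we return to the adapted
coordinates.

Put $y=\sin^2\eta$, and let the point of observation $x$ have
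$z=\sin^2\eta_0$. On the contour $\eta=\eta_0+is$ the background line
element is $ds^2+\cos^2\eta\,dT^2+\sin^2\eta\,dX^2$, and the volume
element is $dy\,dT\,dX/2i$. The Green function of $-\Box+M^2$ on it is
$G(Z)$, with
\begin{equation}
Z=\sin\eta\sin\eta'\cosh(X-X')+\cos\eta\cos\eta'\cosh(T-T')\,.
\label{Zin}
\end{equation}
The resolvent identity applied to (\ref{green}) gives the first-order
change of the propagator,
\begin{equation}
\delta G(x,x')=\sum_{m=-\infty}^\infty\int\frac{dy}{2i}\,dT\,dX\;
h^{\mu\nu}\,t_{\mu\nu}\big[G(x,\cdot),G(x'_m,\cdot)\big]\,,
\label{dG}
\end{equation}
where $x'_m$ is the $m$th image of $x'$. There is no term from the ends of
the contour, since $h$ is bounded and $\Delta>1$.

\section{QUANTUM STRESS TENSOR NEAR THE INNER HORIZON}
We use the Kruskal coordinates $V=-e^{X}\tan(\eta/2)$ and
$U=-e^{-X}\tan(\eta/2)$. The null vector
$D=V\partial_V=\frac12(\sin\eta\,\partial_\eta+\partial_X)$ obeys
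$\nabla_DD=\cos\eta\,D$, so that
\begin{equation}
V^2\langle T_{VV}\rangle=\langle(D\varphi)^2\rangle
-\xi(D^2-\cos\eta\,D)\langle\varphi^2\rangle\,.
\label{TVV}
\end{equation}
Renormalization is by subtraction of the Hadamard parametrix $H$.

The orthonormal components of $D$ are $O(z^{1/2})$. By the bounds of
Sec.~4, the tensor (\ref{T1}) contributes $O(z)$ to (\ref{TVV}). The same
is true of the first-order changes in the periods and in the differential
operator defining $T_{VV}$, and of the local ambiguities proportional to
$g_{\mu\nu}$ and $G_{\mu\nu}$. The quantity
\begin{equation}
C=\lim_{z\to0}V^2\,\delta\langle T_{VV}\rangle\,,
\end{equation}
where $\delta$ denotes the term of order $\kappa$, is thus obtained by
inserting $\delta G-\delta H$ in (\ref{TVV}). We now show that the limit
exists and compute it.

Place $x$ at $T=X=0$, and bend the contour to
\[
\eta=\eta_1+is\,,\qquad\eta_1=\max(\eta_0,\tfrac12\tanh|s|)\,.
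\]
For $Z$ between $x$ and a point of this contour, (\ref{Zin}) gives
\begin{align}
\re Z=\cosh s\,\big[&\cos(\eta_1-\eta_0)+\sin\eta_0\sin\eta_1(\cosh X-1)
\nonumber\\
&+\cos\eta_0\cos\eta_1(\cosh T-1)\big]\,.
\label{ReZ}
\end{align}
Since $\cosh s\cos(\frac12\tanh s)-1\ge\frac34(\cosh s-1)$, we have
$\re Z>1$ away from $x$ throughout the deformation, and no singularity is
crossed. The new contour lies in $|\arg y|\le2\arctan2$ and stays away
from $y=1$, so (\ref{hbound}) applies. As $z\to0$ it tends to a contour
$\Gamma$ through the origin, on the rest of which $\re y<0$.

We split $h$ in (\ref{dG}) by smooth cutoffs supported in boxes around $x$
and $x_m$. The boxes have a fixed small size in the scaled coordinates
$(s/\eta_0,T/\eta_0,X)$.

(1) \emph{Inside the boxes.} In the scaled coordinates the metric divided
by $\eta_0^2$ is uniformly elliptic and analytic, and $D$ has bounded
coefficients. By (\ref{hbound}) and Cauchy's estimate, the cut-off
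perturbation is $O(z)$ together with all its scaled derivatives.

For $m\ne0$ the second propagator is smooth in the box, and is
$O(B_m^{-\Delta})$ with all its scaled derivatives. The contribution is
$O(zB_m^{-\Delta})$, which is summable.

For $m=0$, the contribution to $\eta_0\,\delta G$ is $O(z)$ in the local
$L^2$ norm, and so is $\eta_0\,\delta H$. Where the cutoff equals one,
their difference solves the wave equation in each argument. The source is
the variation of the wave operator acting on the smooth function
$\eta_0(G-H)$, and it is $O(z)$ with all derivatives. By interior elliptic
regularity the difference is then $O(z)$ with all scaled derivatives. The
boxes therefore contribute $O(z^{1/2})$ to (\ref{TVV}), and nothing to
$C$.

(2) \emph{Outside the boxes.} Put $\rho=|y|^{1/2}$ and
$\lambda=\frac12\sqrt z\,e^{|X|}$. For $|s|\le1$, $\rho$ is comparable to
$\eta_0+|s|$, and (\ref{ReZ}) gives
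\[
|Z-1|\gtrsim\rho^2+\rho\lambda+\cosh T-1\,.
\]
We also have
\begin{equation}
DZ=\tfrac12\sin\eta_0\big[\sin\eta\,(\cos\eta_0\cosh X-\sinh X)
-\sin\eta_0\cos\eta\cosh T\big]\,.
\label{DZ}
\end{equation}
Let $\mathcal G=\min(|Z-1|^{-1/2},|Z-1|^{-\Delta})$, which bounds $G$, and
let $\mathcal G_m$ be the same function for $x_m$. Differentiating
(\ref{Zin}) and (\ref{DZ}), we see that each orthonormal derivative at the
integration point costs at most a factor $1/\rho$. One or two derivatives
$D$ at $x$ give a factor $\min(1,\lambda/\rho)$.

Every term of (\ref{TVV}) contains a $D$, and by symmetry we may let it
act on the first propagator. As $|h|\lesssim\rho^2$, the integrand is
$\lesssim\min(1,\lambda/\rho)\,\mathcal G\,\mathcal G_m$. Now
\[
\sum_m\mathcal G_m\lesssim\rho^{-1}\,,\qquad
\mathcal G\lesssim(\rho\lambda)^{-1/4}|T|^{-1/2}e^{-|T|/2}\,,\qquad
|dy|\lesssim\rho\,ds\,.
\]
The sum and the integrals over $T$ and $X$ leave
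$\lesssim\rho^{-1/2}ds\lesssim|s|^{-1/2}ds$. The range $|s|<s_0$ thus
contributes $O(s_0^{1/2})$, uniformly in $z$.

For $|s|\ge s_0$ and small $z$, the contour coincides with $\Gamma$ and
the integrand is
\[
\lesssim|y|^{-\Delta}\min(1,\lambda)\,(\lambda+\cosh T)^{-\Delta}
\,[\cosh(T-b_m)]^{-\Delta}\,.
\]
This is independent of $z$, summable over $m$, and integrable with the
measure $|dy|\,dT\,d\lambda/\lambda$. We may therefore take $z\to0$ under
the integral at fixed $\lambda$.

(3) \emph{The limit.} By (\ref{DZ}), $D$ tends to zero on the half line
$X>0$ and to $\lambda\partial_\lambda$ on $X<0$. The term with $\xi$ in
(\ref{TVV}) becomes a total derivative in $\lambda$. For two points
$Y_i=(T_i,y_i,X_i)$, define
\begin{gather*}
F_i=G\big(\lambda e^{-X_i}\sqrt{y_i}+\sqrt{1-y_i}\cosh(T_i-T_0)\big)\,,\\
\mathcal I(Y_1,Y_2)=\int dT_0\left[\int_0^\infty\lambda\,d\lambda\,
\partial_\lambda F_1\,\partial_\lambda F_2-\xi F_1F_2|_{\lambda=0}\right].
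\end{gather*}
Then
\begin{equation}
C=\sum_m\int_\Gamma\frac{dy}{2i}\,h^{\mu\nu}\,t_{\mu\nu}\mathcal I\,,
\label{CI}
\end{equation}
where $t_{\mu\nu}$ acts on the two arguments at $y_1=y_2=y$,
$X_{12}\equiv X_1-X_2=a_m$ and $T_{12}=b_m$.

To evaluate $\mathcal I$, take $y_1$ and $y_2$ close together on a ray in
$\re y<0$. Insert (\ref{G}) for $F_1$ and $F_2$, with the variables
$p_{1,2}=pe^{\pm w'/2}$, and set $w=w'+\frac12\ln(y_1/y_2)$. The integral
over $\lambda$ gives $1/\{4\cosh^2[(w-X_{12})/2]\}$. The integral over
$T_0$ gives $2K_0(p\mathcal R)$, where
\[
\mathcal R^2=e^{w'}(1-y_1)+e^{-w'}(1-y_2)
+2\sqrt{1-y_1}\sqrt{1-y_2}\cosh T_{12}\,.
\]
The integral over $p$ is%
\footnote{Write $2K_0(p\mathcal R)=\int_0^\infty\tau^{-1}d\tau\,
e^{-\mathcal R^2\tau/2-p^2/2\tau}$, use Weber's integral \cite{Watson}
$\int_0^\infty p\,dp\,e^{-p^2/2\tau}I_\nu(pe^{w'/2})I_\nu(pe^{-w'/2})
=\tau e^{\tau\cosh w'}I_\nu(\tau)$, and apply (\ref{G}). All the integrals
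converge absolutely because $\re y_i<0$.}
\[
\int_0^\infty p\,dp\,I_\nu(pe^{w'/2})I_\nu(pe^{-w'/2})K_0(p\mathcal R)
=2\pi\,G(\tfrac12\mathcal R^2-\cosh w')\,.
\]
Altogether
\begin{align}
\mathcal I=\frac1{4\pi}\int_{-\infty}^\infty dw
&\left[\frac1{4\cosh^2[(w-X_{12})/2]}-\xi\right]\nonumber\\
&\times G\big(\sqrt{1-y_1}\sqrt{1-y_2}\cosh T_{12}
-\sqrt{y_1}\sqrt{y_2}\cosh w\big)\,.
\end{align}
After the shift $w\to w+X_{12}$, this is a superposition of propagators
displaced in $X$ by $w+i\pi$. The formulas of Sec.~3 apply to each of
them, and (\ref{CI}) becomes
\begin{gather}
C=\frac14\sum_m\int dw\,W_m(w)\int_\Gamma\frac{dy}{2\pi i}\,
h^{\mu\nu}\tilde\Theta_{\mu\nu}\,,\label{CW}\\
W_m(w)=\frac1{4\cosh^2[(w-a_m)/2]}-\xi\,.
\label{W}
\end{gather}
A tilde denotes evaluation at $(a,b)=(w+i\pi,b_m)$. In particular
$\tilde\alpha=1/(\cosh w+B_m)$, $\tilde c=-B_m\tilde\alpha$ and
$\tilde f=G(B_m-y/\tilde\alpha)$.

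(4) \emph{The radial integral.} We use (\ref{Gbound}), (\ref{Theta}) and
$|\tilde c-\tilde q|\le(B_m-1)\tilde\alpha$. For $|y|\le1$ on $\Gamma$,
the diagonal orthonormal components of $\tilde\Theta$ are
$\lesssim\tilde\alpha^{1/2}|y|^{-3/2}$, and the off-diagonal one is
$\lesssim\tilde\alpha^{1/2}|y|^{-2}$. For $|y|\ge1$ all are
$\lesssim\tilde\alpha^{1/2}|y|^{-\Delta}$. Moreover, splitting the
integral at $|w|=\ln2B_m$,
\begin{equation}
\int dw\,\tilde\alpha^{1/2}\le2B_m^{-1/2}(2+\ln2B_m)\,.
\label{wbound}
\end{equation}
With (\ref{hbound}), these bounds show that (\ref{CW}) converges
absolutely and can be evaluated term by term in $n$.

In the $n$th term we move $\Gamma$ to the line $\re y=-d_n/2$. The
rational functions added to $h$ by the adapted coordinates now contribute
nothing, as is seen by closing the contour to the left. We may thus use
(\ref{metric}) and (\ref{h}). For one term, (\ref{Theta}) gives
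\[
\kappa^{-1}\bar h^{\mu\nu}\tilde{\bar\Theta}_{\mu\nu}
=-(y+c-q)(y+\tilde c)f'\tilde f'
+qf[(y+\tilde c-\tilde q)\tilde f']'+j\tilde jf\tilde f''\,.
\]
Up to a total derivative this equals
$[q\tilde q-j\tilde j-(y+c)(y+\tilde c)]f'\tilde f'$. For the terms with
$\xi$ we use the traced Einstein equation,
$\mathcal O_{\mu\nu}\bar h^{\mu\nu}=2\kappa\bar\Theta^\mu_\mu$. Up to
total derivatives they add up to
\[
\kappa f\big[4\xi(-\tfrac14\Box-M^2)+2\xi^2(2\Box-6)\big]\tilde f\,.
\]

The terms $n$ and $-n$ are equal. One more integration by parts gives the
main result,
\begin{equation}
\delta\langle T_{VV}\rangle=\frac{C+o(1)}{V^2}\,,\qquad
C=\frac\kappa2\sum_{n=1}^\infty\sum_{m=-\infty}^\infty
\int_{-\infty}^\infty dw\,W_m(w)P_{nm}(w)\,,
\label{main}
\end{equation}
where, with the integral taken upward along $\re y=-d_n/2$,
\begin{align}
P_{nm}&=\int\frac{dy}{2\pi i}\Big[\Pi(y)\,f_n'\tilde f'
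-4\xi(M^2+3\xi)\,f_n\tilde f\Big]\,,\label{P}\\
\Pi(y)&=q_n\tilde q-j_n\tilde j-(y+c_n)(y+\tilde c)
+4\xi(1-4\xi)\,y(y-1)\,.\nonumber
\end{align}
The integrand is elementary and needs no renormalization.

\section{SIGN AND MAGNITUDE OF THE DIVERGENCE}
We shall use the beta integral, taken between the two cuts,
\begin{equation}
\int\frac{dy}{2\pi i}\,(y+u)^{-l}(v-y)^{-l'}
=\frac{\Gamma(l+l'-1)}{\Gamma(l)\Gamma(l')}\,(u+v)^{1-l-l'}\,.
\label{betaint}
\end{equation}
The conformal field and the general field are taken in turn.

(1) \emph{The conformal field.} We fix $n$ and drop it as a subscript. Put
$u=c-\varepsilon$ and $v=-\tilde c-\tilde\varepsilon$, where
$\varepsilon=\pm\alpha$ and $\tilde\varepsilon=\pm\tilde\alpha$, and let
$L=u+v$. By (\ref{Gconf}),
\[
f=\frac{\sqrt\alpha}{4\sqrt2\pi}\sum_\varepsilon
\frac{\sgn\varepsilon}{\sqrt{y+u}}\,,\qquad
\tilde f=\frac{\sqrt{\tilde\alpha}}{4\sqrt2\pi}\sum_{\tilde\varepsilon}
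\frac{\sgn\tilde\varepsilon}{\sqrt{v-y}}\,.
\]
Here $\Pi=\frac34(y+u)(v-y)+(\text{linear in }y)$, and the first part
cancels the term $\frac3{16}f\tilde f$ in (\ref{P}). By (\ref{betaint}),
the linear part enters through $N=\frac12[\Pi(-u)+\Pi(v)]$. We get
\begin{gather}
C=\frac\kappa{64\pi^3}\sum_{n\ge1}\sqrt{\alpha_n}\sum_mS_{nm}\,,\quad
S_{nm}=-\int dw\,W_m\sqrt{\tilde\alpha}
\sum_{\varepsilon,\tilde\varepsilon}
\sgn(\varepsilon\tilde\varepsilon)\frac N{L^2}\,,\nonumber\\
N=q\tilde q-j\tilde j+\varepsilon\tilde\varepsilon
+\tfrac12(\varepsilon+\tilde\varepsilon)L+\tfrac18(u^2+u+v^2-v)\,.
\label{N}
\end{gather}

For $m=0$ we have $\tilde q=\tilde c=-\tilde\alpha$ and $\tilde j=0$. We
write $q=u(u+1)+\varepsilon(2u+1)$, $u=\sinh^2(\vartheta/2)$ and
$\tanh(w/2)=\sin\phi$, with $|\phi|<\pi/2$. Then
$\tilde\alpha=\frac12\cos^2\phi$ and
$W_0\sqrt{\tilde\alpha}\,dw=\cos2\phi\,d\phi/(4\sqrt2)$. Up to terms
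independent of $\phi$, which integrate to zero,
\[
\frac N{L^2}=\begin{cases}
-\tilde\alpha\left[1+\dfrac{1+4\varepsilon}{2u}\right]
&(\tilde\varepsilon>0,\ L=u)\,,\\[3mm]
(\cosh\vartheta+4\varepsilon)
\left[\dfrac{\sinh^2\vartheta}{16L^2}-\dfrac{\cosh\vartheta}{8L}\right]
&(\tilde\varepsilon<0,\ L=u+\cos^2\phi)\,.
\end{cases}
\]
The integral of $\tilde\alpha$ against $\cos2\phi\,d\phi$ is $\pi/8$. In
the second line, those of $1/L$ and $1/L^2$ are $2\pi(1-\coth\vartheta)$
and $-4\pi/\sinh^3\vartheta$. Hence
\[
S_{n0}=\frac\pi{32\sqrt2}\big[\Psi_n(\alpha_n)-\Psi_n(-\alpha_n)\big]\,,\quad
\Psi_n(\varepsilon)=\frac1{2u}-e^{-2\vartheta}
+\varepsilon\Big(\frac2u-8e^{-\vartheta}\Big)\,.
\]
The terms with $m=0$ therefore sum to
\begin{equation}
C_0=\frac\kappa{2048\sqrt2\,\pi^2}\sum_{n=1}^\infty\sqrt{\alpha_n}\,
\big[\Psi_n(\alpha_n)-\Psi_n(-\alpha_n)\big]\,.
\label{C0}
\end{equation}

Each term of (\ref{C0}) is positive. Indeed
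$2/u=8e^{-\vartheta}/(1-e^{-\vartheta})^2>8e^{-\vartheta}$, and
\[
-u^2\frac{d}{du}e^{-2\vartheta}
=\frac{e^{-\vartheta}(1-e^{-\vartheta})^3}{2(1+e^{-\vartheta})}
\le\frac{27}{512}<\frac1{16}\,.
\]
With $E_n=\int_{c-\alpha}^{c+\alpha}du/u^2$, it follows that
\begin{equation}
S_{n0}\ge\frac{7\pi}{512\sqrt2}\,E_n>0.030\,E_n\,.
\label{lower}
\end{equation}

To bound the terms with $m\ne0$, suppose that $r_-\ge1$, so that $B_n$ and
$B_m$ exceed $267$. Let $\varepsilon$ and $\tilde\varepsilon$ vary
continuously in (\ref{N}), with $q\tilde q-j\tilde j$ fixed. The sum over
signs is then the integral, over $|\varepsilon|\le\alpha$ and
$|\tilde\varepsilon|\le\tilde\alpha$, of
\[
\partial_\varepsilon\partial_{\tilde\varepsilon}\frac N{L^2}
=\frac3{2L^2}+\frac{6N}{L^4}\,.
\]
We have $|j|\le q\le c(1+c)$ and
$|\tilde j|\le|\tilde q|=|\tilde c|(1-|\tilde c|)+\tilde c^2/B_m^2$. The
positive numbers $c(1-|\tilde c|)$ and $|\tilde c|(1+c)$ have the sum
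$c+|\tilde c|$, so their product is at most $(c+|\tilde c|)^2/4$. Thus
\[
|q\tilde q-j\tilde j|\le(\tfrac12+2B_m^{-2})(c+|\tilde c|)^2\,.
\]
Since $|\varepsilon|\le u/266$ and $|\tilde\varepsilon|\le v/266$, this
gives $|N|\le\frac23L^2+\frac18L$.

Both $\tilde\alpha$ and $\tilde\alpha/L$ are at most $1/(B_m-1)$, and
$L\ge u$. The sum over signs is therefore at most $12.5\,E_n/(B_m-1)$ in
absolute value. Finally $|W_m|\le1/8$, the right side of (\ref{wbound}) is
less than $1.1$, and $\sum_{m\ne0}(B_m-1)^{-1}<1/132$. Hence
$\sum_{m\ne0}|S_{nm}|<0.014\,E_n$. Comparing with (\ref{lower}), and
noting that (\ref{beta}) now reads $r_->2r_+/5$, we conclude that
\begin{equation}
0<\tfrac12C_0<C<\tfrac32C_0\qquad
\text{for }r_-\ge1\,,\quad\tfrac25r_+<r_-<r_+\,.
\label{positive}
\end{equation}

(2) \emph{General $\Delta>1$ and $\xi$.} Let $r_-\to\infty$ at fixed
$r_+-r_-$, so that $c_1\to c=1/(e^{2\pi(r_+-r_-)}-1)$. On the line of
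integration $|\Pi|\lesssim|y|(1+|y|)$. Using (\ref{Gbound}) with
$\varrho=\Delta$ for $f_n$ and $\varrho=1/2$ for $\tilde f$, we have
\[
|P_{nm}|\lesssim(B_n-1)^{-\Delta}d_n^{-1/2}\tilde\alpha^{1/2}
\]
uniformly in this limit. By (\ref{wbound}), the terms other than
$(n,m)=(1,0)$ sum to $o(\alpha_1^\Delta)$. Therefore
\begin{equation}
C=\frac\kappa{4\pi}\Big(\frac{\alpha_1}2\Big)^\Delta
\big[\mathcal F(c)+o(1)\big]\,,
\label{large}
\end{equation}
where $\mathcal F$ is $\int dw\,W_0P_{10}$ evaluated with
$f=(y+c)^{-\Delta}$ and $q=c(1+c)$. The rescaling $y\to cy$ shows that
$\mathcal F$ is analytic for $c>0$.

After the same rescaling, (\ref{Gbound}) and dominated convergence allow
$\tilde f$ to be replaced by its leading power at either end of the range
of $c$. This power is $(-\tilde\alpha/y)^{1/2}/(4\sqrt2\pi)$ for $c\to0$,
and $(-\tilde\alpha/2y)^\Delta/2\pi$ for $c\to\infty$. For
$\tilde f=(-y)^{-l}$, Eq.~(\ref{betaint}) gives, with $e_l=\Delta+l-1$,
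\begin{align*}
P=\frac{\Gamma(e_l)\,c^{-e_l}}{\Gamma(\Delta)\Gamma(l)}
\Big\{&\tilde\alpha\,e_l\Big(e_l+1+\frac lc\Big)-\Delta l\\
&-4\xi(1-4\xi)\,l\Big(l-1+\frac{e_l}c\Big)-4\xi(M^2+3\xi)\Big\}\,.
\end{align*}
Here $W_0=\frac12\tilde\alpha-\xi$, and the moments
$J_l=\int dw\,\tilde\alpha^l$ obey $J_{l+1}=lJ_l/(2l+1)$ and
$J_{1/2}=\sqrt2\pi$. With $\zeta=\Delta-2\xi(2\Delta+1)$, we obtain
\begin{align}
\lim_{c\to0}c^{\Delta+1/2}\mathcal F&=
\frac{\Gamma(\Delta+\frac12)}{512\sqrt\pi\,\Gamma(\Delta)}
\big[1+2(1-8\xi)^3\big]\,,\label{small}\\
\lim_{c\to\infty}c^{2\Delta-1}\mathcal F&=
\frac{\Gamma(2\Delta-1)\,J_{\Delta+1}}
{2^{\Delta+1}\pi(2\Delta+1)\Gamma(\Delta)^2}
\left[\frac{\Delta(2\Delta-1)}{2\Delta+3}
+\frac{2\Delta-3}{2\Delta}\,\zeta^3\right].\label{big}
\end{align}
For the conformal field, both limits agree with those of (\ref{C0}).

The two brackets never vanish together. If the one in (\ref{small})
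vanishes, then $1/5<\xi<1/4$. In that case $\zeta>-1/2$, and $\zeta<0$ for
$\Delta\le3/2$. For $\Delta\le3/2$ the first term in (\ref{big}) is
positive and the second is nonnegative. For $\Delta>3/2$ the first exceeds
$1/2$ and the second exceeds $-1/8$.

Thus $\mathcal F$ is not identically zero, and its zeros are isolated. For
every $\Delta>1$, every $\xi$ and every $r_+-r_-$ outside a discrete set,
$C$ is nonzero once $r_-$ is large enough.

\section{DISCUSSION}
We have computed the leading singularity of the stress tensor at the inner
horizon of the BTZ black hole, after the back reaction of the same field
has been included. In the ranges found in Sec.~7, the cancellation of
Refs.~\cite{DRS,HWZ} fails at the next order, as proposed in
Ref.~\cite{ET}. No additional field and no holographic description is
needed.

The semiclassical equation then gives $R_{VV}\simeq\kappa C/V^2$ at order
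$\kappa^2$, which is not integrable across $V=0$. By the Raychaudhuri
equation, the transverse size of a null congruence changes by the fraction
$\kappa C\ln|V|$. For the conformal field in the range (\ref{positive})
this is a contraction. Equations (\ref{small}) and (\ref{big}) show that
other fields can give an expansion.

The first term of the weight (\ref{W}) is the kernel familiar from varying
the opening angle of a cone \cite{SS}. The second comes from a logarithmic
growth of $\delta\langle\varphi^2\rangle$, of the kind recently found
inside charged black holes in four dimensions \cite{CPT}.

There is a heuristic check of (\ref{small}), which is not used in the
derivation. For small $c$ the perturbation varies over short distances, so
one may use the flat-space correlator of the stress tensor. Its spin-two
and spin-zero parts are $p^3/256$ and $(1-8\xi)^2p^3/128$ (see
Ref.~\cite{MS} for $\xi=0$ and $1/8$). They give
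\[
\delta\langle T_{VV}\rangle\simeq-\frac\kappa{2048}
\big[1+2(1-8\xi)^3\big]\,\partial_V^2\sqrt{-\Box}\,(2f_1)\,.
\]
A Mellin transform shows that $\sqrt{-\Box}\,(z+c)^{-\Delta}$ contains the
term $\Gamma(\Delta+\frac12)\,c^{-\Delta-1/2}\ln z/[\sqrt\pi\,\Gamma(\Delta)]$.
This reproduces (\ref{large}) and (\ref{small}), including the sign and
the normalization.

Several questions remain. The perturbation expansion fails when
$|\kappa C\ln|V||$ is of order one, so the nonlinear form of the
singularity is not determined here. Fluctuations of the metric have been
neglected, as is appropriate for a large number of fields. The sign of $C$
for the conformal field with $r_-<1$ is not established, although $C_0$ is
positive there as well. The Neumann and transparent conditions involve
$\Delta=1/2$, and they require a separate treatment of the ends of the
contour.

\end{document}
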